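\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Eq}{\mathcal{E}_q}

\begin{document}
\title[Convolutions of $d$-orthogonal polynomials]
{The Al-Salam--Chihara convolution problem for $d$-orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Al-Salam and Chihara determined when the convolution of two sequences of
orthogonal polynomials is again orthogonal. Ismail asked the same question for
$d$-orthogonal polynomials. We answer it for every $d$. There are exactly two
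families of solutions, one of Sheffer type and one extending the
Al-Salam--Chihara polynomials. We deduce this from a criterion which allows
recurrences of any length and an arbitrary second factor. We also prove the
analogue of Meixner's theorem for the Askey--Wilson operator, and show that no
three sequences of orthogonal polynomials are linked by a convolution formula
for the $q$-translation.
\end{abstract}

\maketitle

\section{Introduction}
Several of the best known families of orthogonal polynomials first appeared as
answers to characterization problems (see \cite{AS90}, \cite{Ism}). One such
problem was solved by Al-Salam and Chihara \cite{AC}. Given two sequences of
orthogonal polynomials $(r_n)_{n\geq0}$ and $(s_n)_{n\geq0}$, they asked when
the \emph{convolution}
\begin{equation}\label{conv}
\varphi_n(x,y)=\sum_{k=0}^{n}r_k(x)s_{n-k}(y)
\end{equation}
is orthogonal in $x$. They found the polynomials of Meixner \cite{Mei} together
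with a new family, which now carries their names. In this paper we solve the
corresponding problem for recurrences with any number of terms.

A \emph{polynomial sequence} is a sequence $(r_n)_{n\geq 0}$ in $\C[x]$ with
$\deg r_n=n$. We do not normalize the leading coefficients, and we put $r_n=0$
for $n<0$. There are unique numbers $\ell_{n,m}$ such that
\begin{equation}\label{rec}
x\,r_n(x)=\sum_{m=0}^{n+1}\ell_{n,m}\,r_m(x),\qquad \ell_{n,n+1}\neq0 .
\end{equation}

\begin{Def}
A polynomial sequence has \emph{depth at most $d$} if $\ell_{n,m}=0$ whenever
$m<n-d$. It has \emph{finite depth} if this holds for some $d$. For $d\geq1$,
it is \emph{$d$-orthogonal} if it has depth at most $d$ and
$\ell_{n,n-d}\neq0$ for all $n\geq d$.
\end{Def}

By the extension of Favard's theorem due to Van Iseghem \cite{VI} and Maroni
\cite{Mar}, the last condition amounts to orthogonality with respect to a
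vector of $d$ linear functionals. For $d=1$ it is ordinary orthogonality with
respect to a quasi-definite functional.

The two problems below come from Ismail's list of open characterization
problems \cite[Section 24.7]{Ism}. We paraphrase them in our notation.

\begin{Prob}\label{P1}
Find all pairs of $d$-orthogonal sequences $(r_n)$, $(s_n)$ such that
$(\varphi_n(x,y))_{n\geq0}$ is $d$-orthogonal in $x$ for infinitely many values
of $y$.
\end{Prob}

\begin{Prob}\label{P2}
Let $\Eq$ be the $q$-exponential function of the Askey--Wilson operator and let
$E_q^y$ be the associated translation. Are the continuous $q$-Hermite
polynomials the only orthogonal polynomials with a generating function
$A(t)\Eq(x;H(t))$? Which triples of orthogonal sequences satisfy
$E_q^y\varphi_n(x)=\sum_k r_k(x)s_{n-k}(y)$?
\end{Prob}

Here is one solution of Problem \ref{P1}. For generic $\alpha,\beta,\gamma,q$,
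define $r_n$ and $s_n$ by $r_0=s_0=1$ and
\begin{align}
x\,r_n&=(1-q^{n+1})r_{n+1}+(\alpha-\gamma q^{n-d})r_{n-d},\label{exr}\\
yq^n s_n&=(1-q^{n+1})s_{n+1}+(\gamma-\beta q^{n-d})s_{n-d}.\label{exs}
\end{align}
Then $\gamma$ cancels from the convolution, which satisfies
\begin{equation}\label{exphi}
(x+yq^n)\varphi_n=(1-q^{n+1})\varphi_{n+1}+(\alpha-\beta q^{n-d})\varphi_{n-d}.
\end{equation}
Identities of this kind are easy to verify. The difficulty lies in showing that
a list of them is complete, since the recurrences of $r_n$ and $s_n$ involve
$2d+4$ unknown sequences.

Our first result (Theorem \ref{main1}) decides when $(r_n)$ and $(\varphi_n)$
both have depth at most $d$, with no recurrence assumed for $(s_n)$. Our second
result (Theorem \ref{main2}) solves Problem \ref{P1} for every $d$, with no
positivity or genericity assumption. Our third result (Theorem \ref{main3} and
Corollary \ref{cor3}) solves Problem \ref{P2}, even for recurrences of arbitrary
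finite depth.

To our knowledge, Problem \ref{P1} had been solved only for $d=1$, in
\cite{AC}. The $d$-orthogonal Sheffer sequences, which make up one of our two
families, are well known (see \cite{Var} and its references). Conjugating a
recurrence operator is also a known way to construct $d$-orthogonal polynomials
(see \cite{GVZ}, \cite{Hor}); here we use it to prove that no other solutions
exist. The closest result to Problem \ref{P2} is due to Al-Salam \cite{AS95},
who treated the Appell case $H(t)=t$ for $d=1$. Other questions from the same
section of \cite{Ism}, on structure relations for the Askey--Wilson operator,
are studied in \cite{CM1}, \cite{CM2} and \cite{KJ}.

The paper is organized in the following way. Section 2 contains the statements
and some examples. Sections 3, 4 and 5 contain the proofs of Theorems
\ref{main1}, \ref{main2} and \ref{main3} respectively.

\section{Main Results}
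We work with the formal power series
\[
R(t)=\sum_{n\geq0}r_n(x)t^n,\qquad S(t)=\sum_{n\geq0}s_n(y)t^n,\qquad
\Phi(t)=\sum_{n\geq0}\varphi_n(x,y)t^n=R(t)S(t).
\]
We use the operators $\theta=t\,\frac{d}{dt}$ and $(T_wF)(t)=F(wt)$, where
$w\in\C^*$.

\subsection{Convolutions of finite depth}
\begin{Def}\label{op}
A linear operator $K$ on $\C[[t]]$ is \emph{triangular} if it maps
$t^m\C[[t]]$ into itself for every $m$. It is then determined by its
\emph{symbols}
\[
\kappa_m(t)=t^{-m}K(t^m),\qquad m\geq0 .
\]
It has \emph{width at most $D$} if every $\kappa_m$ is a polynomial of degree
at most $D$. The \emph{recurrence operator} of a sequence satisfying
\eqref{rec} is the triangular operator given by
$K(t^m)=\sum_{n}\ell_{n,m}t^{n+1}$.
\end{Def}

\begin{Rem}\label{basic}
The recurrence \eqref{rec} is equivalent to
\begin{equation}\label{eig}
KR=xt\,R .
\end{equation}
As the $r_n$ are linearly independent, no other triangular operator satisfies
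\eqref{eig}. The symbols of a recurrence operator satisfy
\begin{equation}\label{diag}
\kappa_0(0)=0,\qquad \kappa_m(0)\neq0\quad(m\geq1).
\end{equation}
Conversely, if a triangular operator satisfies \eqref{diag}, then \eqref{eig}
defines a polynomial sequence, unique up to the choice of $r_0\in\C^*$. The
sequence has depth at most $d$ exactly when $K$ has width at most $d+1$. It is
$d$-orthogonal exactly when every $\kappa_m$ is a polynomial of degree $d+1$.
\end{Rem}

\begin{Th}\label{main1}
Let $d\geq0$, let $(r_n)$ and $(s_n)$ be polynomial sequences, and let $K$ be
the recurrence operator of $(r_n)$. The following are equivalent.
\begin{enumerate}
\item The sequence $(r_n)$ has depth at most $d$, and so does
$(\varphi_n(\cdot,y))$ for infinitely many $y\in\C$.
\item The operator $K$ has one of the following two forms.
\begin{enumerate}
\item $K=\sum_{i=0}^{k}P_i(t)\theta^i$ with $k\geq1$ and $P_k\neq0$, where for
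$0\leq j\leq k$ both $P_j$ and
\begin{equation}\label{conda}
\sum_{i=j}^{k}\binom{i}{j}P_i\cdot S\cdot\theta^{i-j}(1/S)
\end{equation}
are polynomials in $t$ of degree at most $d+1$.
\item $K=\sum_{w\in W}P_w(t)T_w$ for a finite set $W\subset\C^*$ containing an
element other than $1$, where for $w\in W$ both $P_w$ and $P_w\,S(t)/S(wt)$ are
nonzero polynomials in $t$ of degree at most $d+1$.
\end{enumerate}
\end{enumerate}
When these hold, $(\varphi_n(\cdot,y))$ has depth at most $d$ for all $y\in\C$.
In case \textup{(b)}, no element of $W\setminus\{1\}$ is a root of unity.
\end{Th}

In particular, the recurrence coefficients of $(r_n)$ are either polynomials in
$n$ or linear combinations of pure exponentials. Terms such as $nq^n$ with
$q\neq1$, or $(-1)^n$, never occur. Theorem \ref{main1} also describes all
possible second factors.

\begin{Cor}\label{cor1}
Let $(s_n)$ be a polynomial sequence. Condition \textup{(1)} of Theorem
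\ref{main1} holds for some $d$ and some $(r_n)$ if and only if
\[
\frac{\theta S}{S}\in\C(t)[y]\qquad\text{or}\qquad
\frac{S(t)}{S(qt)}\in\C(t)[y]\quad\text{for some } q\neq0,1 .
\]
\end{Cor}

\begin{Ex}\label{exH}
Let $S=\exp(yt-t^2/2)$, so that $s_n=He_n(y)/n!$ is a Hermite polynomial. Fix
$k\geq2$ and take $K=\theta^k+t^2$, that is,
\[
x\,r_n=(n+1)^k r_{n+1}+r_{n-1}.
\]
Both sequences are orthogonal. The recurrence operator of their convolution is
$SKS^{-1}=(\theta-yt+t^2)^k+t^2$, whose symbols are monic of degree $2k$. Hence
the convolution is $(2k-1)$-orthogonal for every $y$.
\end{Ex}

\subsection{Convolutions of $d$-orthogonal polynomials}
In the next definition, $A_j$, $B_j$ and $P_j$ are the coefficients of $t^j$ in
$A$, $B$ and $P$.

\begin{Def}\label{types}
Let $d\geq1$. The pair $(r_n),(s_n)$ is a \emph{Meixner pair of order $d$} if
\begin{equation}\label{typeI}
P(t)\,\frac{dR}{dt}=\bigl(ax+A(t)\bigr)R,\qquad
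P(t)\,\frac{dS}{dt}=\bigl(by+B(t)\bigr)S,
\end{equation}
where $a,b\in\C^*$ and $A,B,P\in\C[t]$ satisfy $P(0)=1$, $\deg P\leq d+1$ and
$\deg A,\deg B\leq d$. It is \emph{regular} if for every integer $m\geq0$,
\[
mP_{d+1}\notin\{A_d,\ B_d,\ A_d+B_d\}.
\]

The pair is an \emph{Al-Salam--Chihara pair of order $d$} if
\begin{equation}\label{typeII}
\bigl(A(t)-axt\bigr)R(t)=P(t)R(qt),\qquad
P(t)S(t)=\bigl(B(t)-byt\bigr)S(qt),
\end{equation}
where $a,b,q\in\C^*$, the number $q$ is not a root of unity, and
$A,B,P\in\C[t]$ have constant term $1$ and degree at most $d+1$. It is
\emph{regular} if for every integer $m\geq0$,
\[
A_{d+1}\neq q^mP_{d+1},\qquad P_{d+1}\neq q^mB_{d+1},\qquad
A_{d+1}\neq q^mB_{d+1}.
\]
\end{Def}

Every choice of these data determines two polynomial sequences, up to the
constants $r_0$ and $s_0$ (see Section \ref{suff}).

\begin{Th}\label{main2}
Let $d\geq1$ and let $(r_n)$ and $(s_n)$ be polynomial sequences. The following
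are equivalent.
\begin{enumerate}
\item Both sequences are $d$-orthogonal, and $(\varphi_n(\cdot,y))$ is
$d$-orthogonal for infinitely many $y\in\C$.
\item They form a regular Meixner pair or a regular Al-Salam--Chihara pair of
order $d$.
\end{enumerate}
When these hold, $(\varphi_n(\cdot,y))$ is $d$-orthogonal for all $y\in\C$.
\end{Th}

\begin{Ex}
Let $r_0=s_0=1$. A Meixner pair has the generating functions
\[
R=\exp\int_0^t\frac{ax+A(u)}{P(u)}\,du,\qquad
S=\exp\int_0^t\frac{by+B(u)}{P(u)}\,du .
\]
For $|q|<1$, an Al-Salam--Chihara pair has the generating functions
\[
R=\prod_{j\geq0}\frac{P(q^jt)}{A(q^jt)-axq^jt},\qquad
S=\prod_{j\geq0}\frac{B(q^jt)-byq^jt}{P(q^jt)} .
\]
For $d=1$ these are the two classes of \cite{AC}. For instance, $a=2$,
$A=1+t^2$ and $P=(1-\alpha t)(1-\beta t)$ give
$r_n=Q_n(x;\alpha,\beta\,|\,q)/(q;q)_n$, where $Q_n$ is the usual
Al-Salam--Chihara polynomial. For any $d$, the choice
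\[
a=1,\quad b=-1,\quad A=1+\alpha t^{d+1},\quad B=1+\beta t^{d+1},\quad
P=1+\gamma t^{d+1}
\]
gives \eqref{exr}, \eqref{exs} and \eqref{exphi}.
\end{Ex}

It matters in Theorem \ref{main2} that the three sequences have the same order.
Example \ref{exH} gives further solutions when $(\varphi_n)$ may have a larger
order. The next example gives one in which $(s_n)$ has a smaller order.

\begin{Ex}
Choose $c$ with $He_n(c)\neq0$ for all $n$, and let $s_n=He_n(c)He_n(y)/n!$.
This sequence is orthogonal, and Mehler's formula gives
\[
(1-t^2)^2\,\frac{\theta S}{S}=t^2(1-t^2)+cy\,t(1+t^2)-(c^2+y^2)t^2 .
\]
Take $K=(1-t^2)^2\theta+t^4$. The symbols of $K$ and of $SKS^{-1}$ have leading
terms $(m+1)t^4$ and $(m+2)t^4$. So $(r_n)$ and $(\varphi_n(\cdot,y))$ are
$3$-orthogonal, although $\theta S/S$ is quadratic in $y$.
\end{Ex}

For unequal orders, Theorem \ref{main1} remains a necessary and sufficient
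condition, but we do not list the $d$-orthogonal sequences $(s_n)$ that satisfy
it.

\subsection{Meixner's theorem for the Askey--Wilson operator}
In this subsection $0<q<1$ and $(z;q)_n=\prod_{j=0}^{n-1}(1-zq^j)$. The
continuous $q$-Hermite polynomials are defined by $H_0=1$ and
\begin{equation}\label{qH}
2xH_n(x|q)=H_{n+1}(x|q)+(1-q^n)H_{n-1}(x|q).
\end{equation}
The same recurrence with $q^{-1}$ in place of $q$ defines $H_n(x|q^{-1})$.
Ismail and Zhang \cite{IZ} introduced an eigenfunction $\Eq(x;t)$ of the
Askey--Wilson operator and proved the expansion
\begin{equation}\label{IZ}
(qt^2;q^2)_\infty\,\Eq(x;t)=\sum_{n\geq0}\frac{q^{n^2/4}}{(q;q)_n}H_n(x|q)\,t^n ,
\end{equation}
which we may take as its definition. The \emph{$q$-translation} of Ismail
\cite{Ism01} is the linear map $E_q^y:\C[x]\to\C[x,y]$ determined by
\begin{equation}\label{transl}
E_q^y\,\Eq(x;t)=\Eq(x;t)\,\Eq(y;t).
\end{equation}

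\begin{Th}\label{main3}
Let $A,H\in\C[[t]]$ with $A(0)=1$, $H(0)=0$ and $H'(0)=1$, and define
polynomials $h_n$ by
\begin{equation}\label{sheffer}
A(t)\,\Eq(x;H(t))=\sum_{n\geq0}\frac{q^{n^2/4}}{(q;q)_n}h_n(x)\,t^n .
\end{equation}
Then $(h_n)$ has finite depth if and only if $H(t)=t$ and one of the following
holds.
\begin{enumerate}
\item $A=(qt^2;q^2)_\infty$ and $h_n=H_n(x|q)$.
\item $A=1/(t^2;q^2)_\infty$ and $h_n=H_n(x|q^{-1})$.
\item For $\epsilon=1$ or $\epsilon=-1$,
\[
A=\frac{(qt^2;q^2)_\infty}{(\epsilon t;q^{1/2})_\infty},\qquad
h_n=\prod_{j=0}^{n-1}\Bigl(2x+\epsilon\bigl(q^{(2j+1)/4}+q^{-(2j+1)/4}\bigr)\Bigr).
\]
\end{enumerate}
In particular, $(h_n)$ is never $d$-orthogonal with $d\geq2$, and it is
orthogonal for a positive measure on $\mathbb{R}$ only in case \textup{(1)}.
\end{Th}

The conditions $A(0)=H'(0)=1$ are only a normalization. One reaches them from
any nonzero values by rescaling $A$ and $t$, which multiplies each $h_n$ by a
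nonzero constant.

\begin{Cor}\label{cor3}
There are no polynomial sequences $(r_n)$, $(s_n)$ and $(\varphi_n)$, all of
finite depth, such that
\begin{equation}\label{add}
E_q^y\varphi_n(x)=\sum_{k=0}^{n}r_k(x)s_{n-k}(y)\qquad\text{for all } n\geq0 .
\end{equation}
\end{Cor}

For the ordinary translation, by contrast, every Meixner pair with $a=b$ gives
such a triple.

\section{Proof of Theorem \ref{main1}}
Since $s_0$ is a nonzero constant, $S$ is invertible in $\C[y][[t]]$, and
$(\varphi_n(\cdot,y))$ is a polynomial sequence for each $y\in\C$. By
\eqref{eig}, its recurrence operator is
\[
K_y=SKS^{-1}.
\]
Each coefficient of each symbol of $K_y$ is a polynomial in $y$. So if $K_y$
has width at most $D$ for infinitely many $y$, then it does for all $y$.
Throughout this section we put $D=d+1$.

In Section \ref{expo} we show that $K$ is built from $t$, $\theta$ and the
operators $T_w$. In Section \ref{sep} we show that $\theta$ and $T_w$ with
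$w\neq1$ cannot both occur.

\subsection{The recurrence coefficients are exponential polynomials}\label{expo}
By an \emph{exponential polynomial} we mean a sequence indexed by $m\geq0$ that
is a finite linear combination of the sequences $m^iw^m$ with $i\geq0$ and
$w\in\C^*$. These sequences are linearly independent. Let $E$ be the shift,
$(Ef)(m)=f(m+1)$. A sequence $f$ is an exponential polynomial exactly when
$\pi(E)f=0$ for some polynomial $\pi$ with $\pi(0)\neq0$.

\begin{Prop}\label{structure}
Suppose that $K$ and all the $K_y$ with $y\in\C$ have width at most $D$. Then
$K$ is a finite sum
\begin{equation}\label{form}
K=\sum_{w\in\C^*}\sum_{i\geq0}P_{w,i}(t)\,\theta^iT_w
\end{equation}
with polynomials $P_{w,i}$ of degree at most $D$.
\end{Prop}

\begin{proof}
Write $\kappa_m(t)=\sum_{j=0}^{D}a_j(m)t^j$ and
$\mathbf a(m)=(a_0(m),\dots,a_D(m))$. Since $\theta^iT_wt^m=m^iw^mt^m$, we have
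to show that each $a_j$ is an exponential polynomial.

Fix $y\in\C$. For $0\leq j\leq D$, let $b_j(n)$ be the coefficient of $t^n$ in
$K_y(t^{n-j})$, with $b_j(n)=0$ for $j>n$. Put
\[
\mathbf b(n)=(b_0(n),\dots,b_D(n)),\qquad
\sigma_k=(s_k(y),s_{k-1}(y),\dots,s_{k-D}(y)).
\]
We denote the standard bilinear form on $\C^{D+1}$ by
$\langle\cdot,\cdot\rangle$. Comparing the coefficients of $t^{m+k}$ in
$S\cdot K(t^m)=K_y(St^m)$ gives
\[
\langle\mathbf a(m),\sigma_k\rangle=\langle\mathbf b(m+k),\sigma_k\rangle
\qquad(m,k\geq0).
\]
In terms of the sequences $f_k(m)=\langle\mathbf a(m),\sigma_k\rangle$ and
$g_k(m)=\langle\mathbf b(m),\sigma_k\rangle$, this says
\begin{equation}\label{fg}
f_k=E^kg_k .
\end{equation}

The spaces $\operatorname{span}\{\sigma_k:k\geq h\}$ decrease with $h$, so for
large $h$ they all equal one space $V_y$. We can therefore choose nonempty
finite sets of indices $J$ and $I$ with $\max J<\min I$ such that each of
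$\{\sigma_l:l\in J\}$ and $\{\sigma_k:k\in I\}$ spans $V_y$. Let $\mathcal F$
be the space of all sequences $m\mapsto\langle\mathbf a(m),v\rangle$ with
$v\in V_y$. It is spanned by $\{f_l:l\in J\}$, and also by $\{f_k:k\in I\}$.

For $k\in I$, write $\sigma_k=\sum_{l\in J}c_{k,l}\sigma_l$. By \eqref{fg},
\[
f_k=E^k\sum_{l\in J}c_{k,l}\,g_l=\sum_{l\in J}c_{k,l}\,E^{k-l}f_l .
\]
All the exponents $k-l$ are positive, so
\begin{equation}\label{up}
\mathcal F\subseteq\sum_{i\geq1}E^i\mathcal F .
\end{equation}
For $l\in J$, write $\sigma_l=\sum_{k\in I}c'_{l,k}\sigma_k$, and let
$M=\max I$. Again by \eqref{fg},
\[
E^Mf_l=E^{M+l}\sum_{k\in I}c'_{l,k}\,g_k=\sum_{k\in I}c'_{l,k}\,E^{M+l-k}f_k .
\]
Here $0\leq M+l-k<M$, so
\begin{equation}\label{down}
E^M\mathcal F\subseteq\sum_{0\leq i<M}E^i\mathcal F .
\end{equation}

Let $\mathcal G=\sum_{i\geq0}E^i\mathcal F$. By \eqref{down} this space is
finite-dimensional, and by \eqref{up} we have $E\mathcal G=\mathcal G$. Hence
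the characteristic polynomial of $E$ on $\mathcal G$ has a nonzero constant
term. It follows that $m\mapsto\langle\mathbf a(m),v\rangle$ is an exponential
polynomial for every $v\in V_y$.

The vector $\mathbf a(m)$ does not depend on $y$, so it remains to show that
the spaces $V_y$ together span $\C^{D+1}$. Suppose that a nonzero vector
$(c_0,\dots,c_D)$ is orthogonal to all of them. Then every complex number is a
zero of one of the polynomials $\sum_{j=0}^{D}c_js_{k-j}$ with $k\geq D$. These
polynomials are nonzero, because the $s_n$ are linearly independent. Together
they have only countably many zeros, which is a contradiction.
\end{proof}

\begin{Lemma}\label{indep}
A finite sum $\sum_{w,i}F_{w,i}(t)\theta^iT_w$ with $F_{w,i}\in\C[[t]]$ has
width at most $D$ if and only if every $F_{w,i}$ is a polynomial of degree at
most $D$.
\end{Lemma}

\begin{proof}
The symbols of this operator are $\sum_{w,i}F_{w,i}(t)\,m^iw^m$. Take the
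coefficient of $t^j$ for $j>D$ and use the linear independence of the sequences
$m^iw^m$.
\end{proof}

\subsection{Separating the two cases}\label{sep}
Define
\[
\rho=\frac{\theta S}{S},\qquad u_w=\frac{S(t)}{S(wt)} .
\]
These series lie in $\C[y][[t]]$, and $\rho(0)=0$, $u_w(0)=1$. We regard both
$\C[y][[t]]$ and $\C(t,y)$ as subrings of $\C(y)((t))$. As operators,
\begin{equation}\label{conj}
S\,\theta\,S^{-1}=\theta-\rho,\qquad S\,T_w\,S^{-1}=u_wT_w .
\end{equation}

\begin{Lemma}\label{dich}
Suppose that $w\neq1$ and $u_w\in\C(t)[y]$. Then $w$ is not a root of unity,
and $\rho\notin\C(t,y)$.
\end{Lemma}

\begin{proof}
The coefficient of $t$ in $u_w$ is $(1-w)s_1(y)/s_0$, which is not constant. So
$u_w$ has some degree $e\geq1$ in $y$. If $w^k=1$ with $k\geq1$, then the
product $\prod_{j=0}^{k-1}u_w(w^jt)$ telescopes to $1$. This is impossible,
since its degree in $y$ is $ke$.

Now suppose that $\rho\in\C(t,y)$. Let $\Omega$ be an algebraic closure of
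$\C(y)$. For $f\in\Omega(t)$ define
\[
\nu(f)=\sum_{\tau\in\Omega\setminus\C}\operatorname*{Res}_{t=\tau}\,f(t)\frac{dt}{t}.
\]
Multiplication by $w$ permutes $\Omega\setminus\C$ and preserves $dt/t$, so
$\nu(f(wt))=\nu(f(t))$. We have
\[
\frac{\theta u_w}{u_w}=\rho(t)-\rho(wt),
\]
and therefore $\nu(\theta u_w/u_w)=0$. In other words, $u_w$ has as many zeros
as poles in $\Omega\setminus\C$, counted with multiplicity.

Since $u_w\in\C(t)[y]$, it has no poles there. Thus all zeros and poles of
$u_w$ lie in $\C$. As $u_w(0)=1$, this forces $u_w\in\C(t)$, contrary to
$e\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
First let $K$ be any operator of the form $\sum_iP_i\theta^i$. By the Leibniz
rule, the coefficient of $\theta^j$ in $K_y$ is \eqref{conda}. If instead
$K=\sum_wP_wT_w$, then $K_y=\sum_wP_wu_wT_w$. So by Lemma \ref{indep}, for
operators of these two forms, the degree conditions in (a) and (b) say exactly
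that $K$ and all $K_y$ have width at most $D$. This proves that (2) implies
(1), for all $y$.

Assume (1). By Proposition \ref{structure} we can write $K$ as in \eqref{form}.
Let $W$ be the set of those $w$ that occur there. For $w\in W$, let $k=k_w$ be
the largest index with $P_{w,k}\neq0$. By \eqref{conj},
\[
K_y=\sum_{w\in W}\sum_{i=0}^{k_w}P_{w,i}\,(\theta-\rho)^i\,u_w\,T_w .
\]
The coefficient of $\theta^kT_w$ in this operator is $P_{w,k}u_w$. If $k\geq1$,
the coefficient of $\theta^{k-1}T_w$ is
\[
P_{w,k-1}u_w+kP_{w,k}\bigl(\theta u_w-\rho\,u_w\bigr).
\]
Applying Lemma \ref{indep} for every $y\in\C$, we see that both coefficients
lie in $\C[t,y]$. Hence $u_w\in\C(t)[y]$ for all $w\in W$. Moreover
$\rho\in\C(t,y)$ as soon as $k_w\geq1$ for one $w$.

If some $k_w$ is positive, Lemma \ref{dich} now gives $W=\{1\}$, and we are in
case (a). Otherwise $K=\sum_{w\in W}P_{w,0}T_w$. By \eqref{diag} the symbols of
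$K$ depend on $m$, so $W$ contains an element other than $1$, and we are in
case (b). The claim about roots of unity follows from Lemma \ref{dich}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
In case (a), the expression \eqref{conda} with $j=k-1$ equals
$P_{k-1}-kP_k\rho$, so $\rho\in\C(t)[y]$. In case (b), we have
$u_q\in\C(t)[y]$ for every $q\in W\setminus\{1\}$.

Conversely, suppose that $\rho$ or $u_q$ equals $N/P$ with $N\in\C[t,y]$ and
$P\in\C[t]$. Since $N/P$ is a power series in $t$, we may cancel a power of $t$
and assume $P(0)\neq0$. In the first case take $K=P\theta$, so that
$K_y=P\theta-N$. In the second case take $K=P-PT_q$, so that $K_y=P-NT_q$; here
$q$ is not a root of unity by Lemma \ref{dich}. In both cases $K$ satisfies
\eqref{diag}, and so it is the recurrence operator of a suitable $(r_n)$.
\end{proof}

\section{Proof of Theorem \ref{main2}}
Theorem \ref{main1} provides a first order equation for $S$, and thus a linear
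relation among $d+2$ consecutive polynomials $s_n$. In Section \ref{rigid} we
show that for large $n$ such a relation must be a multiple of the recurrence of
$(s_n)$. In Section \ref{suff} we check that the pairs of Definition
\ref{types} are solutions, and in Section \ref{nec} we show that there are no
others.

\subsection{Relations among consecutive $d$-orthogonal polynomials}\label{rigid}
In this subsection $(s_n)$ is $d$-orthogonal.

\begin{Lemma}\label{short}
Let $e\geq0$ and $n\geq(e+1)d$. If $c_0,\dots,c_d\in\C[y]$ have degree at most
$e$ and $\sum_{j=0}^{d}c_js_{n-j}=0$, then $c_0=\dots=c_d=0$.
\end{Lemma}

\begin{proof}
Suppose not. Lowering $e$ if necessary, we may assume that some $c_j$ has
degree exactly $e$. Every term $c_js_{n-j}$ with $j\geq1$ has degree less than
$n+e$, so $\deg c_0<e$. Let $j_0$ be the largest index with $\deg c_{j_0}=e$.
Then $j_0\geq1$.

We expand the relation in the basis $(s_m)$. If $m\geq id$, then by
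$d$-orthogonality the smallest index occurring in $y^is_m$ is exactly $m-id$.
So the smallest index in $y^es_{n-j_0}$ is $n-j_0-ed$. Any other product
$y^is_{n-j}$ in the relation has either $i=e$ and $j<j_0$, or $i\leq e-1$ and
$j\leq d$. In both cases its smallest index $n-j-id$ is larger than $n-j_0-ed$.
Hence the coefficient of $s_{n-j_0-ed}$ in the relation is nonzero, a
contradiction.
\end{proof}

For $n\geq d+1$, we write the recurrence of $(s_n)$ as
\begin{equation}\label{srec}
\gamma_ns_n+(\delta_{n,1}-y)s_{n-1}+\sum_{j=2}^{d+1}\delta_{n,j}s_{n-j}=0,
\end{equation}
with complex constants satisfying $\gamma_n\neq0$ and $\delta_{n,d+1}\neq0$.

\begin{Lemma}\label{long}
Let $e\geq1$ and $n>(e+1)d$. Suppose that $\sum_{j=0}^{d+1}c_js_{n-j}=0$, where
$c_0\in\C$ and the other $c_j\in\C[y]$ have degree at most $e$. Then
\[
c_1=\frac{c_0}{\gamma_n}(\delta_{n,1}-y),\qquad
c_j=\frac{c_0}{\gamma_n}\,\delta_{n,j}\quad(2\leq j\leq d+1).
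\]
\end{Lemma}

\begin{proof}
Subtract $c_0/\gamma_n$ times \eqref{srec}. What remains is a relation among
$s_{n-1},\dots,s_{n-1-d}$ with coefficients of degree at most $e$. It is
trivial by Lemma \ref{short}.
\end{proof}

\subsection{The two families are solutions}\label{suff}
For a Meixner pair, \eqref{typeI} gives
$P\,d\Phi/dt=(ax+by+A+B)\Phi$. The recurrence operators of $(r_n)$, $(s_n)$ and
$(\varphi_n(\cdot,y))$ are therefore
\[
\frac{P\theta-tA}{a},\qquad \frac{P\theta-tB}{b},\qquad
\frac{P\theta-t(by+A+B)}{a}.
\]
For an Al-Salam--Chihara pair, \eqref{typeII} gives
$(A-axt)\Phi(t)=(B-byt)\Phi(qt)$. The three operators are then
\[
\frac{A-PT_q}{a},\qquad
\frac{q}{b}\Bigl(B(t/q)-P(t/q)\,T_{1/q}\Bigr),\qquad
\frac{A-(B-byt)T_q}{a}.
\]

All six operators satisfy \eqref{diag}, so the data of Definition \ref{types}
always define polynomial sequences. All six have width at most $d+1$. Up to
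nonzero factors, the coefficients of $t^{d+1}$ in their $m$-th symbols are
\[
mP_{d+1}-A_d,\qquad mP_{d+1}-B_d,\qquad mP_{d+1}-A_d-B_d
\]
for a Meixner pair, and
\[
A_{d+1}-q^mP_{d+1},\qquad P_{d+1}-q^mB_{d+1},\qquad A_{d+1}-q^mB_{d+1}
\]
for an Al-Salam--Chihara pair. They do not involve $y$, because $d\geq1$. By
Remark \ref{basic}, for any given $y$ the three sequences are all
$d$-orthogonal if and only if the pair is regular. In particular, (2) implies
(1) for all $y$.

\subsection{There are no other solutions}\label{nec}
Assume (1). By Section \ref{suff}, it is enough to show that we have a Meixner
pair or an Al-Salam--Chihara pair of order $d$; regularity then follows. We go
through the two cases of Theorem \ref{main1}.

\medskip
\textit{Case} (a). Here $K=\sum_{i=0}^{k}P_i\theta^i$, where the $P_i$ are the
polynomials of Theorem \ref{main1}. Taking $j=k-1$ in \eqref{conda}, we see
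that $N=P_k\rho$ is a polynomial in $t$ of degree at most $d+1$. Write
$P_k=\sum_jp_jt^j$ and $N=\sum_jN_j(y)t^j$, and note that $N_0=0$. The
coefficient of $t^n$ in $P_k\,\theta S=NS$ gives
\[
\sum_{j=0}^{d+1}\bigl((n-j)p_j-N_j(y)\bigr)s_{n-j}(y)=0 .
\]
For all large $n$, Lemma \ref{long} applies to this relation, with $c_0=np_0$.

If $p_0=0$, the lemma gives $(n-j)p_j=N_j$ for all $j$ and all large $n$. Then
$P_k=0$, which is false. So $p_0\neq0$. The lemma now shows that $N_1$ has
degree exactly $1$, that $N_2,\dots,N_{d+1}$ are constants, and that $p_{d+1}$
and $N_{d+1}$ are not both zero. With $P=P_k/p_0$, we obtain
\begin{equation}\label{rho}
\rho=\frac{t\,(by+B(t))}{P(t)},
\end{equation}
where $b\neq0$, $B\in\C[t]$ and $\deg B\leq d$. Moreover $\deg P=d+1$ or
$\deg B=d$.

We claim that $k=1$. Suppose that $k\geq2$. We have
$S\cdot\theta(1/S)=-\rho$ and $S\cdot\theta^2(1/S)=\rho^2-\theta\rho$. So
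\eqref{conda} with $j=k-2$ shows that
\begin{equation}\label{second}
\frac k2\,P_k\,(\rho^2-\theta\rho)-P_{k-1}\,\rho
\end{equation}
is a polynomial in $t$ of degree at most $d+1$. By \eqref{rho}, the coefficient
of $y^2$ in \eqref{second} is a nonzero multiple of $t^2/P$. This must be a
polynomial, and $P(0)=1$, so $P=1$. Hence $\deg B=d$, and $\rho$ is a
polynomial of degree exactly $d+1$ in $t$.

Since $P_k\,\theta\rho=p_0\,\theta\rho$ has degree $d+1$ in $t$, it follows
from \eqref{second} that
\[
\rho\cdot\Bigl(\frac k2\,p_0\,\rho-P_{k-1}\Bigr)
\]
has degree at most $d+1$ in $t$. The second factor is therefore independent of
$t$. But it contains the term $\frac k2p_0b\,yt$, which $P_{k-1}$ cannot
cancel. This proves the claim.

Thus $K=p_0P\theta+P_0$, and $P_0(0)=0$ by \eqref{diag}. Put $a=1/p_0$ and
$A=-aP_0/t$. Then \eqref{eig} and \eqref{rho} are the two equations of
\eqref{typeI}.

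\medskip
\textit{Case} (b). Here $K=\sum_{w\in W}P_wT_w$. Fix $w\in W\setminus\{1\}$,
and recall that $w$ is not a root of unity. Write $P_w=\sum_jp_jt^j$ and
$N=P_wu_w=\sum_jN_j(y)t^j$, and note that $N_0=p_0$. The coefficient of $t^n$
in $P_wS(t)=N\,S(wt)$ gives
\[
\sum_{j=0}^{d+1}\bigl(p_j-w^{n-j}N_j(y)\bigr)s_{n-j}(y)=0 .
\]
For all large $n$, Lemma \ref{long} applies, with $c_0=p_0(1-w^n)$.

If $p_0=0$, the lemma gives $p_j=w^{n-j}N_j$ for all $j$ and all large $n$.
Since $w\neq0,1$, this forces $P_w=0$, which is false. So $p_0\neq0$. The lemma
now shows that
\begin{equation}\label{Nw}
N=p_0\bigl(B(t)-byt\bigr),
\end{equation}
where $b\neq0$ and $B\in\C[t]$ has constant term $1$ and degree at most $d+1$.
Comparing the coefficients of $y$ in $c_1$ gives
$p_0bw^{n-1}=-p_0(1-w^n)/\gamma_n$. That is,
\[
\gamma_n=\frac wb\,(1-w^{-n})\qquad\text{for all large } n .
\]
Hence $w=(\gamma_{n+1}-\gamma_n)/(\gamma_{n+2}-\gamma_{n+1})$ for all large
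$n$.

The numbers $\gamma_n$ depend only on $(s_n)$, so $W\setminus\{1\}$ consists of
a single element $q$. Thus $K=P_1+P_qT_q$, where we set $P_1=0$ if
$1\notin W$. By \eqref{diag} we have $P_1(0)=-P_q(0)=-p_0$. Put $a=-1/p_0$,
$A=aP_1$ and $P=P_q/p_0$. Then \eqref{eig} and \eqref{Nw} are the two equations
of \eqref{typeII}. This completes the proof of Theorem \ref{main2}. \qed

\section{Proof of Theorem \ref{main3}}
Put $p=q^{1/2}$ and $c=q^{1/4}/2$, and let $G(t)=\sum_ng_n(x)t^n$ be the series
\eqref{IZ}. The recurrence \eqref{qH} becomes
\[
x\,g_n=c\,(p^{-n-1}-p^{n+1})\,g_{n+1}+c\,p^{n-1}g_{n-1}.
\]
So the recurrence operator of $(g_n)$ is
\[
K_G=c\,\bigl(T_{1/p}-(1-t^2)T_p\bigr).
\]
The left side of \eqref{sheffer} equals $B(t)G(H(t))$, where
$B=A/(qH^2;q^2)_\infty$ has constant term $1$. Define an invertible triangular
operator $U$ by $(UF)(t)=B(t)F(H(t))$. Then $UK_GU^{-1}(UG)=xH\cdot UG$, so the
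recurrence operator of the coefficients of \eqref{sheffer} is
\begin{equation}\label{KU}
K=\frac{t}{H(t)}\,UK_GU^{-1}.
\end{equation}
The sequence $(h_n)$ has finite depth exactly when $K$ has finite width.

\begin{Lemma}\label{linear}
If $K$ has finite width, then $H(t)=t$.
\end{Lemma}

\begin{proof}
Define power series $\lambda$ and $\mu$ by
\[
H\bigl(t\lambda(t)\bigr)=p\,H(t),\qquad H\bigl(t\mu(t)\bigr)=p^{-1}H(t).
\]
Then $\lambda(0)=p$ and $\mu(0)=p^{-1}$. We have
$(UT_pU^{-1}F)(t)=B(t)F(t\lambda)/B(t\lambda)$, and similarly for $T_{1/p}$ and
$\mu$. So by \eqref{KU} the symbols of $K$ have the form
\[
\kappa_m=\alpha\,\mu^m-\beta\,\lambda^m ,
\]
where $\alpha$ and $\beta$ are power series with constant term $c$ that do not
depend on $m$.

If $K$ has finite width, all the pairs $(\kappa_m,\kappa_{m+1})$ lie in one
finite-dimensional complex vector space. Hence there is a nonzero polynomial
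$\pi(z)=\sum_m\pi_mz^m$ in $\C[z]$ with
$\sum_m\pi_m\kappa_m=\sum_m\pi_m\kappa_{m+1}=0$. These two equations read
\[
\alpha\,\pi(\mu)=\beta\,\pi(\lambda),\qquad
\alpha\mu\,\pi(\mu)=\beta\lambda\,\pi(\lambda).
\]
Therefore $\beta(\mu-\lambda)\pi(\lambda)=0$, and so $\pi(\lambda)=0$. Since
$\pi$ splits into linear factors and $\C[[t]]$ is an integral domain, $\lambda$
is the constant $p$. This means that $H(pt)=pH(t)$. As $0<p<1$ and $H'(0)=1$,
we get $H(t)=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Lemma \ref{linear} we may assume that $H(t)=t$. Put $u(t)=B(pt)/B(t)$. Then
\eqref{KU} becomes
\begin{equation}\label{Ku}
K=c\,\Bigl(u(t/p)\,T_{1/p}-\frac{1-t^2}{u(t)}\,T_p\Bigr).
\end{equation}
By Lemma \ref{indep}, this operator has finite width if and only if $u$ and
$(1-t^2)/u$ are both polynomials. Since $u(0)=1$, the possibilities are
\begin{equation}\label{four}
u=1,\qquad u=1-t^2,\qquad u=1-\epsilon t\quad(\epsilon=\pm1).
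\end{equation}
The series $B$ is determined by $u$, namely $B=\prod_{j\geq0}u(p^jt)^{-1}$.
Multiplying by $(qt^2;q^2)_\infty$ gives the series $A$ listed in (1), (2) and
(3).

In these three cases, the recurrence given by \eqref{Ku} reads respectively
\begin{align*}
2xh_n&=h_{n+1}+(1-q^{n})h_{n-1},\\
2xh_n&=h_{n+1}+(1-q^{-n})h_{n-1},\\
2xh_n&=h_{n+1}-\epsilon\bigl(q^{(2n+1)/4}+q^{-(2n+1)/4}\bigr)h_n .
\end{align*}
Together with $h_0=1$, this identifies $h_n$. All three sequences have depth at
most $1$, and the coefficient of $h_{n-1}$ is positive only in the first. The
last assertion now follows from Favard's theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
Write $\Eq(x;t)=\sum_ke_k(x)t^k$. By \eqref{IZ} the $e_k$ form a polynomial
sequence, and by \eqref{transl} we have
$E_q^ye_k(x)=\sum_{i+j=k}e_i(x)e_j(y)$. Suppose that \eqref{add} holds. We
expand the three generating functions in this basis:
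\[
\sum_nr_nt^n=\sum_ie_i\,R_i(t),\qquad
\sum_ns_nt^n=\sum_je_j\,S_j(t),\qquad
\sum_n\varphi_nt^n=\sum_ke_k\,\Phi_k(t).
\]
The series $R_i$ and $S_i$ vanish at $t=0$ to order exactly $i$. Comparing the
coefficients of $e_i(x)e_j(y)$ in \eqref{add} gives $\Phi_{i+j}=R_iS_j$.

Put $H=S_1/S_0$, so that $H(0)=0$ and $H'(0)\neq0$. From $R_{i+1}S_0=R_iS_1$ we
get $R_i=R_0H^i$. From $R_0S_j=R_jS_0$ we then get $S_j=S_0H^j$. So the three
generating functions are $\Eq(\,\cdot\,;H(t))$ multiplied by $R_0$, $S_0$ and
$R_0S_0$. After rescaling we may assume that $R_0(0)=S_0(0)=H'(0)=1$.

Let $Z(t)=(qt^2;q^2)_\infty$. Consider the power series $B$ with constant term
$1$ for which $B(pt)/B(t)$ is rational. They form a group under multiplication.
If all three sequences have finite depth, then $H(t)=t$ by Lemma \ref{linear},
and by \eqref{four} this group contains $R_0/Z$, $S_0/Z$ and $R_0S_0/Z$. Hence
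it contains $Z$. But
\[
\frac{Z(pt)}{Z(t)}=\frac{(q^2t^2;q^2)_\infty}{(qt^2;q^2)_\infty}
\]
has infinitely many zeros, so it is not rational. This contradiction proves the
corollary.
\end{proof}

\end{document}
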